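\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}
\title{Long-time behavior of stable-like processes\\ in a random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the one-dimensional process with symbol $-i\beta(x)\xi+\gamma(x)|\xi|^{\alpha(x)}$ when the three coefficients form a stationary ergodic random field. The drift need not be small or centered. Let $a$ be the essential infimum of the index. We prove that the process is transient if $a<1$ and recurrent if $\alpha\equiv1$. If $a>1$, it is recurrent, or tends to $+\infty$, or tends to $-\infty$, and it has a deterministic velocity. If moreover the environment has finite range of dependence, the process is recurrent if and only if this velocity is zero. In particular, in a reflection symmetric environment with $a\neq1$, recurrence holds exactly when $a>1$. The main tool is a deterministic bound on the number of long jumps in terms of the median of the Green function. It comes from a generalized Cauchy--Riemann system which all indices satisfy simultaneously.
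\end{abstract}

\section{Introduction}

For a symmetric $\alpha$-stable L\'evy process with drift $\beta$, the recurrence problem has a complete answer. By the Chung--Fuchs criterion \cite[Corollary 37.17]{Sato}, the process is recurrent precisely when $\alpha=1$, or when $\alpha>1$ and $\beta=0$. We ask what becomes of this answer when the index, the drift and the scale vary in space in a statistically homogeneous way.

Fix $0<\alpha_-\le\alpha_+<2$ and $\Lambda\ge1$. Let $\Omega$ be the set of triples $\omega=(\alpha,\beta,\gamma)$ of $\Lambda$-Lipschitz functions on $\R$ with
$$\alpha_-\le\alpha\le\alpha_+,\qquad|\beta|\le\Lambda,\qquad\Lambda^{-1}\le\gamma\le\Lambda .$$
With locally uniform convergence, $\Omega$ is a compact metrizable space. Each $\omega$ determines a \emph{stable-like process} $\{X_t\}_{t\ge0}$ (see \cite{Bass,Tsu}) with generator
\begin{equation}\label{gen}
\cA f(x)=\beta(x)f'(x)+\int_\R\big(f(x+y)-f(x)-f'(x)y1_{\{|y|\le1\}}\big)\,\nu(x,dy),\qquad \nu(x,dy)=\frac{c(x)\,dy}{|y|^{1+\alpha(x)}}.
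\end{equation}
Here $c(x)$ is the multiple of $\gamma(x)$ for which the symbol equals $-i\beta(x)\xi+\gamma(x)|\xi|^{\alpha(x)}$. Let $\bP$ be a probability measure on $\Omega$ which is stationary and ergodic under the shifts $\tau_x\omega=\omega(x+\cdot)$, and put
$$a:=\operatorname*{ess\,inf}_{\bP}\,\alpha(0).$$
Our aim is to decide whether $X$ is recurrent or transient for $\bP$-almost every $\omega$.

For deterministic coefficients, Sandri\'c \cite{San13} obtained recurrence, transience and ergodicity conditions from Lyapunov functions. His recurrence and transience conditions concern the sign at infinity of
$$\operatorname{sgn}(x)\frac{\alpha(x)}{c(x)}|x|^{\alpha(x)-1}\beta(x)+\pi\cot\frac{\pi\alpha(x)}2 .$$
When $a>1$ and the drift is stationary and not zero, this expression is unbounded in both directions, so neither condition applies. Sufficient conditions of Chung--Fuchs type, involving the infimum or the supremum of the symbol over $x$, are due to Schilling and Wang \cite{SW} and Sandri\'c \cite{San16}. Without drift, Franke \cite{Fra} treated periodic coefficients, and B\"ottcher \cite{Bot} treated an index which is constant near each of $\pm\infty$.

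For random coefficients, scaling limits of non-reversible stable-like processes are known in balanced environments \cite{CCKW,KKM} and for divergence-free drifts \cite{CY}. On the line, both assumptions rule out a random drift. The model with a random drift is known in physics as a L\'evy flight in a random force field. Fogedby's renormalization group analysis \cite{Fog} predicts that on the line even weak disorder is relevant once $\alpha>3/2$.

The corresponding question for random walks on $\Z$ is classical. It was answered by Solomon \cite{Sol} for nearest-neighbor steps, and by Key \cite{Key} and Bolthausen and Goldsheid \cite{BG} for bounded steps. Andjel \cite{And} proved a zero-one law, and recurrence in symmetric environments, for steps with exponential tails. Comets and Popov \cite{CP} proved ballisticity for unbounded steps under a strong transience hypothesis which excludes traps. We know of no classification for steps of infinite variance in the presence of a random drift.

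We now state the results. Recurrence and transience are defined in Section 2.

\begin{theorem}\label{T1}
The following holds for $\bP$-almost every $\omega$.
\begin{enumerate}
\item[(i)] If $a<1$, then $X$ is transient.
\item[(ii)] If $\alpha\equiv1$, then $X$ is recurrent.
\item[(iii)] If $a>1$, then $X$ is recurrent, or $X_t\to+\infty$ almost surely, or $X_t\to-\infty$ almost surely. Which case occurs depends only on $\bP$.
\end{enumerate}
\end{theorem}

We say that $\bP$ has \emph{finite range of dependence} if, for some $r<\infty$, the restrictions of $\omega$ to any two sets at distance greater than $r$ are independent.

\begin{theorem}\label{T2}
Let $a>1$.
\begin{enumerate}
\item[(i)] There is a constant $V$ such that, for $\bP$-almost every $\omega$ and every starting point, $X_t/t\to V$ almost surely.
\item[(ii)] If $\bP$ has finite range of dependence, then $X$ is recurrent if and only if $V=0$.
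\end{enumerate}
\end{theorem}

Some remarks are in order. First, Theorem \ref{T1} (iii) excludes oscillating transience, in which $|X_t|\to\infty$ while $X_t$ changes sign infinitely often. This does not follow from the jumps having a finite mean: without stationarity, such jumps can produce oscillating transience \cite{GMPW}. Second, by Theorem \ref{T2} (ii), transience forces a nonzero speed, however strong the disorder is. For nearest-neighbor walks in an i.i.d.\ environment this is false \cite{Sol}. Third, two things are left open. We do not treat the case $a=1$ with a non-constant index, and we have no closed formula for $V$.

The first part of the following corollary is the heavy-tailed analogue of Andjel's theorem. The second shows that the criterion for L\'evy processes survives, with $V$ in place of $\beta$.

\begin{corollary}\label{C}
\begin{enumerate}
\item[(i)] Let $a\ne1$, and suppose that $\bP$ is invariant under the reflection $(\alpha(x),\beta(x),\gamma(x))\mapsto(\alpha(-x),-\beta(-x),\gamma(-x))$. Then $X$ is recurrent if $a>1$ and transient if $a<1$.
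\item[(ii)] Let $\alpha$ be constant and let $\bP$ have finite range of dependence. Then $X$ is recurrent precisely when $\alpha=1$, or when $\alpha>1$ and $V=0$.
\end{enumerate}
\end{corollary}

Let us describe the strategy for $a>1$. To an occupation measure $m$ we attach the function
$$W(\zeta)=\int_\R\frac{c(s)}{\alpha(s)}\,\frac{\zeta-s}{|\zeta-s|^{1+\alpha(s)}}\,m(ds),\qquad\im\zeta>0 .$$
Its imaginary part at height $\ell$ controls the number of jumps of size $\ell$. Its real part at height $1$ is the net current carried by jumps. Since the drift is bounded, this current is controlled by the local occupation time. For constant index, the real and imaginary parts of $W$ satisfy a generalized Cauchy--Riemann system of the type studied by Muckenhoupt and Stein \cite{MS}, related to the extension of Caffarelli and Silvestre \cite{CS}. We observe that the principal part of the system does not depend on the index, and that its lower order term has a sign when $\alpha>1$. As a result, $\log|W|$ cannot grow with the height above most points. This bounds the number of long jumps by the median of the Green function (Lemma \ref{flux}), whatever traps the drift creates. A Marcinkiewicz integral (see \cite[Chapter I]{Stein}) then shows that a transient process jumps over the origin only finitely often. Positivity of the speed follows from a linear renewal inequality for the expected times spent in consecutive blocks.

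Section 2 contains the basic properties of the process and a zero-one law. The main results are proved in Section 3.

We write $\PP^x$ and $\EE^x$ for probability and expectation when $\omega$ is fixed and $X_0=x$, and $\bE$ for expectation under $\bP$. The Green measure is $G(x,B)=\EE^x\int_0^\infty1_B(X_t)\,dt$, the Lebesgue measure of $B$ is $|B|$, and $\Delta X_t=X_t-X_{t-}$. Since $\alpha\ge a$ everywhere $\bP$-almost surely, we take $\alpha_-=a$. The letter $C$ denotes constants which depend only on $a$, $\alpha_+$ and $\Lambda$, unless stated otherwise.

\section{Preliminary and auxiliary results}

As in \cite{Tsu}, we construct $X$ as the solution of
$$dX_t=\beta(X_t)\,dt+\int_\R j(X_{t-},u)\,N(dt,du),\qquad j(x,u)=\operatorname{sgn}(u)\Big(\frac{c(x)}{\alpha(x)|u|}\Big)^{1/\alpha(x)} .$$
Here $N$ is a Poisson random measure with Lebesgue intensity, compensated on $\{|u|>1\}$. We have $\int_{|u|>1}|j(x,u)-j(x',u)|^2du\le C|x-x'|^2$, and the remaining atoms arrive at a finite rate. Hence there is a unique strong solution \cite[Section IV.9]{IW}. It is strong Markov, and by Gronwall's lemma $X_t$ is continuous in probability as a function of $(\omega,X_0)$. Shifting $\omega$ shifts the process. The process stopped on leaving an interval depends only on the coefficients in that interval. Suprema over starting points are universally measurable functions of $\omega$.

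We use the following standard facts.
\begin{enumerate}
\item[(F1)] The jumps of $X$ have compensator $\nu(X_t,dy)\,dt$. In particular, up to a null set, the number of jumps of a given kind is finite exactly when its compensator is finite.
\item[(F2)] For each $r>0$ there is $t_r>0$ with $\PP^x(\sup_{t\le t_r}|X_t-x|<r)\ge1/2$ for all $x$ and $\omega$. This follows from Dynkin's formula for a bump function. Consequently, if $X$ visits a closed set at arbitrarily large times, it spends an infinite time in the $r$-neighborhood of that set.
\item[(F3)] Jumps larger than $1$ occur at a rate between $C^{-1}$ and $C$. Let $S$ be the time of the first one. Then $\sup_{t\le S}|X_t-X_0|$ is tight, uniformly in $X_0$, and by (F1) the law of $X_S$ has a density bounded by $C$.
\end{enumerate}

\begin{definition}
The process $X$ is \emph{transient} if $|X_t|\to\infty$ almost surely, for every starting point. It is \emph{recurrent} if, for every starting point, it almost surely spends an infinite time in each nonempty open interval.
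\end{definition}

See \cite[Section 4]{Bot} for the relation with the definitions used in \cite{San13}. Call a measurable set of paths \emph{invariant} if it is unchanged by time shifts and by translations of space.

\begin{lemma}\label{01}
Let $\Gamma$ be invariant. There are $p_0\in\{0,1\}$ and a shift invariant Borel set $\Omega_0$ with $\bP(\Omega_0)=1$ such that $\PP^x(\Gamma)=p_0$ for all $\omega\in\Omega_0$ and all $x$.
\end{lemma}

\begin{proof}
Let $\Omega'\subseteq\Omega$ be a Borel set with $\delta:=\bP(\Omega')>0$, and put $B=\{x:\tau_x\omega\in\Omega'\}$. We claim that $X$ almost surely makes infinitely many jumps of size at least $1$ into $B$.

By the ergodic theorem, for $r_0\ge4/\delta$ large enough the closed set
$$F=\{x:|B\cap[x-r,x+r]|\ge\delta r\text{ for all }r\ge r_0\}$$
is almost surely unbounded in both directions. Let $\rho(y)=\dist(y,F)$. Apply the definition of $F$ at the point nearest to $y$, with $r=r_0+\rho(y)$. This shows that the rate of the jumps in question from $y$ is at least a constant multiple of $(1+\rho(y))^{-\alpha(y)}$. So, on the event that there are finitely many of them,
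$$\int_0^\infty(1+\rho(X_t))^{-\alpha(X_t)}dt<\infty .$$
By (F2), eventually $\rho(X_t)>1$. By (F1), only finitely many jumps satisfy $|\Delta X_t|\ge\max\{1,\rho(X_{t-})\}$. Hence $X$ eventually stays in one component of $\R\setminus F$. This component is bounded, which contradicts the finiteness of the integral. The claim follows.

Now put $p(\omega)=\PP^0(\Gamma)$, so that $\PP^x(\Gamma)=p(\tau_x\omega)$. Suppose that $\bP(p>\varepsilon)>0$ for some $\varepsilon>0$, and take $\Omega'=\{p>\varepsilon\}$. At the successive jumps into $B$, the conditional probability of $\Gamma$ exceeds $\varepsilon$. By L\'evy's martingale convergence theorem, $p=1$ almost surely. Otherwise $p=0$ almost surely. Let $p_0$ be the almost sure value, and let $\Omega_0$ be the set where $p(\tau_x\omega)=p_0$ for almost every $x$. On $\Omega_0$ this equality holds for every $x$, by (F3) and the identity $p(\tau_x\omega)=\EE^xp(\tau_{X_S}\omega)$.
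\end{proof}

\begin{lemma}\label{dich}
Either $X$ is recurrent for almost every $\omega$, or it is transient for almost every $\omega$. In the second case, almost surely,
$$g(x):=\sup_zG\big(z,(x-2,x+2)\big)<\infty\qquad\text{for all }x.$$
\end{lemma}

\begin{proof}
Apply Lemma \ref{01} to $\Gamma=\{|X_t|\to\infty\}$. If $p_0=0$, then by (F2) the process spends an infinite time in some compact set. By (F1) it jumps into any given interval at arbitrarily large times, and (F2) gives recurrence.

Let $p_0=1$ and $n\ge1$. There are $T<\infty$ and a set $B\subseteq[n+2,n+3]$ with $|B|>0$ such that, from each point of $B$, the process avoids $[-n,n]$ after time $T$ with probability at least $1/2$. By (F1) and (F2), from each point of $[-n,n]$ it jumps into $B$ before time $1$ with probability at least some $q>0$. So after each visit to $[-n,n]$, the process leaves this interval forever within time $T+1$ with probability at least $q/2$. Therefore $\sup_zG(z,[-n,n])\le2(T+1)/q$.
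\end{proof}

\section{Proof of the main results}

We begin with two deterministic lemmas.

\begin{lemma}\label{key}
Let $W=u+iv$ be a smooth function of $\zeta=x+iy$, $y>0$. Suppose that $v>0$ and that, for some $\kappa,C_0>0$,
\begin{equation}\label{CR}
u_y=v_x,\qquad u_x+v_y\le-\kappa\frac vy,\qquad y|W_x|+y^2|W_{xx}|\le C_0v .
\end{equation}
Then, for every interval $I$ of length $\ell\ge1$ and every Borel set $E\subseteq I$,
$$\int_E\log\frac{|W(x+i\ell)|}{|W(x+i)|}\,dx\le C\ell,$$
where $C$ depends only on $\kappa$ and $C_0$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Put $\theta=\arg W\in(0,\pi)$ and $\sigma=\sin^2\theta=v^2/|W|^2$. The first two relations in \eqref{CR} give
$$\partial_y\log|W|=\frac{uu_y+vv_y}{|W|^2}\le\frac{uv_x-vu_x}{|W|^2}-\kappa\frac\sigma y=\theta_x-\kappa\frac\sigma y .$$
It is therefore enough to prove that
\begin{equation}\label{goal}
\int_1^\ell\!\!\int_E\theta_x\,dx\,dy\le\kappa\int_1^\ell\!\!\int_E\sigma\,dx\,\frac{dy}y+C\ell .
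\end{equation}
The third relation in \eqref{CR} gives
\begin{equation}\label{der}
y|\theta_x|+y^2|\theta_{xx}|\le C\sqrt\sigma,\qquad y|\partial_x\log\sigma|\le C .
\end{equation}
In particular, at height $y$ the values of $\sigma$ on a horizontal segment of length at most $y$ are comparable.

\textbf{Step 2.} Divide $I$ dyadically, so that the intervals of level $n\ge0$ have length $r_n=2^{-n}\ell$. For $y\in[1,\ell]$ define $k=k(y)\ge0$ by $r_k\le y<2r_k$. Write $\langle\cdot\rangle_J$ for the average over $x\in J$ at height $y$. We claim that, if $J$ has level $n$ and halves $J^\pm$, then
\begin{equation}\label{haar}
\big|\langle y\theta_x\rangle_{J^+}-\langle y\theta_x\rangle_{J^-}\big|\le C\,2^{-|n-k|/2}\langle\sigma\rangle_J^{1/2}.
\end{equation}
For $n\ge k$, the left side is at most $r_n\sup_Jy|\theta_{xx}|$, and \eqref{haar} follows from \eqref{der}.

Let $n<k$, and let $[p,q]$ be one of the halves, so that $q-p\ge y/2$. Put $\mu=y^{-1}\int_p^q\sigma\,dx$. We use the identity
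$$\theta_x=(\sin\theta\cos\theta)_x+2\sigma\theta_x .$$
By \eqref{der}, $\sigma\le C\mu$ at $p$ and at $q$, and $\int_p^q\sigma|\theta_x|\,dx\le C\mu$. Hence
$$|\theta(q+iy)-\theta(p+iy)|\le\min\{\pi,\;C\sqrt\mu+C\mu\}\le C\sqrt\mu .$$
Thus $|\langle y\theta_x\rangle_{J^\pm}|\le C(y/r_n)^{1/2}\langle\sigma\rangle_J^{1/2}$, which proves \eqref{haar}.

\textbf{Step 3.} Let $w_n$ be the function on $I$ obtained by averaging $1_E$ over the intervals of level $n$, and put $H_n=\int_Iw_n\log w_n\,dx\in[-\ell,0]$. The inequality $(\sqrt p-\sqrt q)^2\le p\log(p/q)-p+q$ gives
\begin{equation}\label{ent}
\int_I(\sqrt{w_k}-\sqrt{w_n})^2dx\le H_k-H_n,\qquad n\le k .
\end{equation}
Since $w_{n+1}\le2w_n$, we have $|w_{n+1}-w_n|\le3\sqrt{w_n}\,|\sqrt{w_{n+1}}-\sqrt{w_n}|$. By \eqref{haar}, \eqref{ent} and Young's inequality, for $0<\varepsilon<1$,
$$\Big|\int_I(w_{n+1}-w_n)\,y\theta_x\,dx\Big|\le C\,2^{-|n-k|/2}\Big(\varepsilon\int_Iw_n\sigma\,dx+\frac{H_{n+1}-H_n}\varepsilon\Big).$$
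For $n\ge k$, comparability of $\sigma$ gives $\int_Iw_n\sigma\le C\int_E\sigma$. For $n<k$, we use $w_n\le2w_k+2(\sqrt{w_k}-\sqrt{w_n})^2$ and $\sigma\le1$ to get
$$\int_Iw_n\sigma\,dx\le C\int_E\sigma\,dx+2(H_k-H_n).$$
Finally, $w_0$ is constant, so $|\int_Iw_0\theta_x\,dx|\le\pi$. Now sum over $n$, using $w_n\to1_E$ in $L^1$, and integrate against $dy/y$. Each value of $k$ corresponds to a set of $y$ of measure at most $\log2$. Also,
$$\sum_{k,n}2^{-|n-k|/2}\big(|H_k-H_n|+H_{n+1}-H_n\big)\le C\sum_n(H_{n+1}-H_n)\le C\ell .$$
We obtain
$$\int_1^\ell\!\!\int_E\theta_x\,dx\,dy\le\pi\ell+C\varepsilon\int_1^\ell\!\!\int_E\sigma\,dx\,\frac{dy}y+\frac{C\ell}\varepsilon .$$
A small enough $\varepsilon$ gives \eqref{goal}.
\end{proof}

The integral in the next lemma is comparable to the expected number of jumps larger than $\ell$ which start in $I$.

\begin{lemma}\label{flux}
Let $\omega\in\Omega$ satisfy $\alpha\ge a>1$. Let $z\in\R$ and $K\ge1$, and let $I$ be an interval of length $\ell\ge1$. Suppose that $G(z,(x-2,x+2))\le K$ for all $x$ in a set $E\subseteq I$ with $|E|\ge\ell/2$. Then
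$$\int_I\ell^{-\alpha(s)}\,G(z,ds)\le CK .$$
\end{lemma}

\begin{proof}
Fix $T>0$ and let $m(B)=\EE^z\int_0^T1_B(X_t)\,dt$. Put $b(s)=c(s)/\alpha(s)$, so that $\nu(s,(r,\infty))=b(s)r^{-\alpha(s)}$. Define
$$W(\zeta)=u+iv=\int_\R b(s)\,\frac{\zeta-s}{|\zeta-s|^{1+\alpha(s)}}\,m(ds).$$
As a planar vector field, $\zeta|\zeta|^{-1-\alpha}$ is a gradient, and its divergence is $(1-\alpha)|\zeta|^{-1-\alpha}$. Its derivatives of order $n\in\{1,2\}$ are bounded by $C|\zeta|^{-\alpha-n}\le Cy^{1-n}|\zeta|^{-1-\alpha}$. Its second component is $y|\zeta|^{-1-\alpha}$. Hence $W$ satisfies \eqref{CR} with $\kappa=a-1$.

We next estimate $W$ at height $1$. Note that $v(x+i)$ is comparable to $\int(1+|x-s|)^{-1-\alpha(s)}m(ds)$. By (F1), the part of this integral with $|x-s|\ge2$ is at most $C$ times the expected number of jumps from that region into $[x-1,x+1]$. Each such jump starts a new sojourn in $(x-\frac32,x+\frac32)$, whose mean length is at least $C^{-1}$ by (F2). Therefore
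\begin{equation}\label{vb}
v(x+i)\le C\,G\big(z,(x-2,x+2)\big).
\end{equation}
Let $f$ be a translate of a fixed smooth nondecreasing function, equal to $0$ on $(-\infty,x-1]$ and to $1$ on $[x+1,\infty)$. By Dynkin's formula, $|\int\cA f\,dm|\le1$. The function $\cA f$ is bounded by $C$, and for $|x-s|\ge2$,
$$\cA f(s)=b(s)\operatorname{sgn}(x-s)|x-s|^{-\alpha(s)}+O\big(|x-s|^{-1-\alpha(s)}\big).$$
The kernel which defines $u(x+i)$ is also bounded and has the same expansion. Hence $|u(x+i)|\le1+Cv(x+i)$. Together with \eqref{vb}, this gives $|W(x+i)|\le CK$ for $x\in E$.

On the other hand, for every $x\in I$,
$$|W(x+i\ell)|\ge v(x+i\ell)\ge C^{-1}\int_I\ell^{-\alpha(s)}m(ds).$$
Since $|E|\ge\ell/2$, Lemma \ref{key} yields $\int_I\ell^{-\alpha(s)}m(ds)\le CK$. Let $T\to\infty$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T1} (i)}]
Fix $s\in(a,1)$ and let $A=\{x:\alpha(x)<s\}$. For $R\ge1$, let $S_R$ be the time of the first jump which starts in $A$ and is larger than $R$. Put $G_R(x,B)=\EE^x\int_0^{S_R}1_B(X_t)\,dt$. By (F1),
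\begin{equation}\label{rate}
\int_AR^{-\alpha(y)}G_R(x,dy)\le C,\qquad\text{and so}\qquad G_R(x,A)\le CR^s .
\end{equation}
Let $A_0=A\cap[0,1)$ and $Z_R=\int_\R G_R(x,A_0)\,dx$. Cutting $\R$ into unit intervals and using stationarity, we get
$$\bE Z_R=\bE\int_0^1G_R(x,A)\,dx\le CR^s .$$

The time interval $[S_R,S_{2R})$ is a union of pieces. Each piece starts with a jump from $A$ of size in $(R,2R]$ and ends at the next jump from $A$ which is larger than $R$. By the strong Markov property, (F1) and \eqref{rate},
$$\EE^0\int_{S_R}^{S_{2R}}1_{A_0}(X_t)\,dt\le\int_AG_{2R}(0,dx)\int_{R<|y|\le2R}G_R(x+y,A_0)\,\nu(x,dy)\le\frac{CZ_R}R .$$
Since $S_R\to\infty$, it follows that
$$\bE\,G(0,A_0)\le C+C\sum_{n\ge0}2^{n(s-1)}<\infty .$$
With positive $\bP$-probability, $A_0$ contains an open interval, and then $X$ is not recurrent. Lemma \ref{dich} completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T1} (ii)}]
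We construct a Lyapunov function. The device is borrowed from the theory of obliquely reflected Brownian motion; see Rogers \cite{Rog}.

The function $\vartheta=\arg(\beta+i\gamma)$ is Lipschitz and takes values in $[\vartheta_0,\pi-\vartheta_0]$ for some $\vartheta_0>0$. Let $\chi$ be a smooth probability density supported in $[-1,1]$. On the upper half-plane define holomorphic functions $\Psi$, $k$ and $\Phi$ by
$$\Psi(\zeta)=\frac1\pi\int_\R\Big(\frac1{t-\zeta}-\frac t{1+t^2}\Big)\vartheta(t)\,dt,\qquad k(\zeta)=\int_\R\frac{\chi(t)\,dt}{\zeta-t},\qquad\Phi'=ike^{-\Psi}.$$
These functions, and $\Phi'$, are locally H\"older continuous up to the boundary. The function $\im\Psi$ is the Poisson integral of $\vartheta$.

For $y\ge1$ we have $\re\Psi(iy)=-\pi^{-1}\int_{1\le|t|\le y}\vartheta(t)\,t^{-1}dt+O(1)$. This is almost surely bounded in $y$, because the ergodic Hilbert transform converges almost surely (Cotlar \cite{Cot}). Since $k(\zeta)=\zeta^{-1}+O(|\zeta|^{-2})$,
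$$\frac d{dy}\re\Phi(iy)=y^{-1}e^{-\re\Psi(iy)}\sin\im\Psi(iy)+O(y^{-2}).$$
So $\re\Phi(iy)$ is comparable to $\log y$ for large $y$. Next, $\Psi$ maps into a strip of width $\lambda\pi$ with $\lambda<1$, so the Schwarz--Pick lemma gives $|\Psi'(\zeta)|\le\lambda/\im\zeta$. Hence, for $R\ge2$ and $0<\varphi<\pi$,
$$|\Phi'(Re^{i\varphi})|\le C(\omega)R^{-1}(\sin\varphi)^{-\lambda},$$
and the oscillation of $\Phi$ on these half-circles is bounded. Thus $\re\Phi(\zeta)$ is comparable to $\log|\zeta|$ for large $|\zeta|$.

Let $f$ be the restriction of $\re\Phi$ to $\R$. Then $\re\Phi$ is the Poisson integral of $f$. Since $\alpha\equiv1$, the jump part of $\cA f$ equals $\gamma\,\partial_y\re\Phi$. Therefore
$$\cA f=\re\big((\beta+i\gamma)\Phi'\big)=|\beta+i\gamma|\,e^{-\re\Psi}\re(ik),$$
which vanishes for $|x|>1$ because $k$ is real there. It\^o's formula applies to $f$ by mollification, as $f'$ is locally H\"older continuous and the index is $1$. So $f(X_t)$, stopped on entering $[-1,1]$, is a local martingale which is bounded below, and it converges. If $X$ were transient, then $f(X_t)\to\infty$, so $X$ would have to enter $[-1,1]$ almost surely from every starting point. By the Markov property this contradicts transience. Lemma \ref{dich} gives recurrence.
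\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T1} (iii)}]
By Lemma \ref{dich} we may assume that $X$ is transient.

\textbf{Step 1.} Choose $K\ge1$ with $\bP(g(0)\le K)>3/4$, and let $E=\{x:g(x)\le K\}$. By the ergodic theorem there is $r_0\ge1$ such that the closed stationary set
$$F=\{x:|E\cap[x-r,x+r]|\ge r\text{ for all }r\ge r_0\}$$
satisfies $\bP(0\in F)>0$. Put $\rho(s)=r_0+\dist(s,F)$. Apply Lemma \ref{flux} to the interval of radius $2\rho(s)$ centered at the point of $F$ nearest to $s$. This gives
\begin{equation}\label{loc}
\int_{|t-s|\le\rho(s)}\rho(s)^{-\alpha(t)}\,G(z,dt)\le CK\qquad\text{for all }s,z\in\R .
\end{equation}

\textbf{Step 2.} Let $\psi(s)=\rho(s)^a(\rho(s)+|s|)^{-a}$. By stationarity,
\begin{equation}\label{mar}
\bE\int_\R\frac{\psi(s)}{\rho(s)}\,ds=\bE\int_\R\frac{\rho(0)^{a-1}}{(\rho(0)+|s|)^a}\,ds=\frac2{a-1}<\infty .
\end{equation}
In this step $C$ may depend on $r_0$. Suppose that $0\in F$. Then $\rho(t)\le r_0+|t|$, and so
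$$(1+|t|)^{-\alpha(t)}\le C(\rho(t)+|t|)^{-\alpha(t)}\le C\rho(t)^{-\alpha(t)}\psi(t).$$
If $|s-t|\le\rho(t)/2$, then $\rho(s)$ is comparable to $\rho(t)$ and $\psi(s)$ is comparable to $\psi(t)$. Moreover $|s-t|\le\rho(s)$ and $|s|\ge(|t|-r_0)/2$. Average the last display over these $s$, integrate against $G(z,dt)$, and use \eqref{loc}. We obtain, for every $n\ge0$,
\begin{equation}\label{cross}
\sup_z\int_{|t|\ge n}(1+|t|)^{-\alpha(t)}\,G(z,dt)\le CK\int_{|s|\ge(n-r_0)/2}\frac{\psi(s)}{\rho(s)}\,ds .
\end{equation}
By \eqref{mar}, the right side is almost surely finite, and it tends to $0$ as $n\to\infty$.

\textbf{Step 3.} From a point $t$, jumps of size at least $1$ which cross the origin occur at a rate of at most $C(1+|t|)^{-\alpha(t)}$. By \eqref{cross}, there are finitely many such jumps when $0\in F$. Since $|X_t|\to\infty$, the sign of $X_t$ is then eventually constant. So one of the invariant events $\{X_t\to+\infty\}$ and $\{X_t\to-\infty\}$ has positive probability. By Lemma \ref{01}, it has probability one.
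\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2} (i)}]
If $f'$ and $f''$ are bounded, then $M^f_t=f(X_t)-f(X_0)-\int_0^t\cA f(X_s)\,ds$ is a martingale. Its increments over unit time intervals are bounded in $L^p$ for $1<p<a$, so $M^f_t/t\to0$ almost surely. Taking $f(x)=x$ gives
\begin{equation}\label{drift}
X_t=\int_0^t\beta(X_s)\,ds+o(t).
\end{equation}
By Lemma \ref{01}, there is a shift invariant Borel set $\Omega_0$ of full measure on which $\limsup X_t/t$ and $\liminf X_t/t$ are almost surely equal to constants $V^+$ and $V^-$. We must show that $V^+=V^-$, so we may assume that they are not both zero.

Choose a compact set $\Omega_1\subseteq\Omega_0$ with $\bP(\Omega_1)>1/2$, and let $B=\{x:\tau_x\omega\in\Omega_1\}$. Let $f(0)=0$, where $f'$ takes values in $[0,1]$, equals $1$ on $B$, vanishes at distance at least $1$ from $B$, and satisfies $|f''|\le C$. By the ergodic theorem, $|f(x)|\ge|x|/2$ for large $|x|$. Since $f$ is Lipschitz and locally constant away from $B$,
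$$|\cA f(x)|\le C\big(1+\dist(x,B)\big)^{1-a}.$$
Almost surely there are $\varepsilon>0$ and $t_n\to\infty$ with $|X_{t_n}|\ge\varepsilon t_n$. Then $|\int_0^{t_n}\cA f(X_s)\,ds|\ge\varepsilon t_n/3$ for large $n$. Hence, for $r$ large enough, the fraction of $[0,t_n]$ which $X$ spends within distance $r$ of $B$ is bounded away from zero.

The process $\omega_t=\tau_{X_t}\omega$ is Markov on the compact space $\Omega$, and its semigroup $\Pi_h$ preserves $C(\Omega)$. For $\phi\in C(\Omega)$ and $h>0$, the variables $\phi(\omega_{s+h})-\Pi_h\phi(\omega_s)$ are bounded, and they are orthogonal at times more than $h$ apart. So their time averages tend to $0$ almost surely. It follows that, almost surely, every limit point $Q$ of the measures $t_n^{-1}\int_0^{t_n}\delta_{\omega_s}ds$ is invariant for $\Pi$. By the previous paragraph, $Q$ gives positive mass to the compact set $\bigcup_{|x|\le r}\tau_x\Omega_1\subseteq\Omega_0$.

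Fix one such $Q$. By Birkhoff's theorem and \eqref{drift}, for $Q$-almost every environment the ratio $X_t/t$ converges $\PP^0$-almost surely. Some of these environments lie in $\Omega_0$, and therefore $V^+=V^-$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2} (ii)}]
Recurrence clearly forces $V=0$. By Theorem \ref{T1} (iii) and reflection, it remains to prove that $X_t\to+\infty$ implies $V>0$. Assume that $X_t\to+\infty$. For $L\ge1$ put
$$\Theta_t=\int_0^tL^{-\alpha(X_s)}\,ds .$$

\textbf{Step 1.} We show that, $\bP$-almost surely,
\begin{equation}\label{two}
\lim_{L\to\infty}\sup_z\int_{-2L}^{2L}L^{-\alpha(x)}G(z,dx)=0,\qquad\eta(t):=\sup_{z\ge-t}\PP^z\Big(\inf_sX_s\le-2t\Big)\xrightarrow[t\to\infty]{}0 .
\end{equation}
Let $K$, $E$ and $F$ be as in the proof of Theorem \ref{T1} (iii). Cut $[-2L,2L]$ into $4n$ equal intervals. For large $L$, the ergodic theorem shows that $E$ fills at least half of each of them. Since $L^{-\alpha}\le n^{-a}(L/n)^{-\alpha}$, Lemma \ref{flux} bounds the first expression in \eqref{two} by $CKn^{1-a}$. Letting $n\to\infty$ proves the first assertion.

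For the second, put $\eta_0(r)=\sup_{z\ge0}\PP^z(\inf X\le-r)$ and suppose that $0\in F$. A path from $z\ge0$ which goes below $-n$ either visits $[-n,n]$ or jumps over it. By \eqref{cross}, the probability of such a jump is small for large $n$, uniformly in $z$. By (F3), for $|y|\le n<R<r$,
$$\PP^y(\inf X\le-r)\le\PP^y\Big(\sup_{t\le S}|X_t|\ge R\Big)+C\int_{-R}^R\PP^w(\inf X\le-r)\,dw .$$
The first term is uniformly small for large $R$, and the second tends to $0$ as $r\to\infty$. Thus $\eta_0(r)\to0$ when $0\in F$. So for each $\delta>0$ there is $r$ with $\bP(\eta_0(r)\le\delta)>0$. By the ergodic theorem, for all large $t$ this event occurs for $\tau_x\omega$ with some $x\in[-3t/2,-t]$. Then $\eta(t)\le\delta$.

\textbf{Step 2.} Let $T$ be the exit time from $(-L,L)$. We show that there is a constant $C_1$, depending only on $a$, $\alpha_+$ and $\Lambda$, such that almost surely, for all large $L$,
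\begin{equation}\label{left}
\PP^z(X_T\le-L)\le C_1\EE^z\Theta_T,\qquad z\in[0,L/2].
\end{equation}
Call a jump \emph{long} if $|\Delta X_t|\ge\max\{1,|X_{t-}|\}$. Choose $r_1=r_1(\omega)\ge1$ such that $\eta(t)\le4^{-3}$ for all $t\ge r_1$. In the absence of long jumps, the first entrance into $(-\infty,-2t]$ takes place in $[-4t,-2t]$ whenever $t\ge1$. Apply the bound on $\eta$ successively at $t,4t,16t,\dots$, where $t=\max\{-x,r_1\}$. We find that the probability of reaching $(-\infty,-L]$ from $x$ without a long jump is at most
$$\min\big\{1,\;8(x^-+r_1)^3L^{-3}\big\},\qquad x^-=\max\{-x,0\}.$$
A long jump by $y$ lands at a point of modulus at most $2|y|$. Decomposing at the last long jump up to time $T$ and using (F1), we get
\begin{align*}
\PP^z(X_T\le-L)&\le\frac{8r_1^3}{L^3}+\EE^z\int_0^T\!\!\int_{|y|\ge1}\min\Big\{1,\frac{8(2|y|+r_1)^3}{L^3}\Big\}\,\nu(X_t,dy)\,dt\\
&\le\frac{8r_1^3}{L^3}+C\,\EE^z\int_0^T\Big(L^{-\alpha(X_t)}+\frac{r_1^3}{L^3}\Big)dt .
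\end{align*}
For $L\ge r_1^3$ we have $r_1^3L^{-3}\le L^{-\alpha}$, and $\EE^zT\ge C^{-1}$ by (F2). This proves \eqref{left}.

\textbf{Step 3.} Fix a small $\delta>0$. Call a point $x\in L\Z$ \emph{good} if the following two conditions hold.
\begin{enumerate}
\item[(G1)] For $z\in[x,x+L/2]$ and the exit time $T$ from $(x-L,x+L)$, we have $\PP^z(X_T\le x-L)\le C_1\EE^z\Theta_T$.
\item[(G2)] For $z\in[x-L,x]$ and the exit time $T'$ from $(x-2L,x+L)$, we have $\EE^z\Theta_{T'}\le\delta\,\PP^z(X_{T'}\ge x+L)$.
\end{enumerate}
By \eqref{two} and \eqref{left}, the probability that $x$ is good tends to $1$ as $L\to\infty$. Goodness depends only on the environment in $[x-2L,x+L]$. So, once $L$ exceeds the range of dependence, these events form a $4$-dependent sequence. By the theorem of Liggett, Schonmann and Stacey \cite{LSS}, a $4$-dependent sequence of events with probabilities close enough to $1$ dominates an i.i.d.\ sequence of density $1-\delta$. Fix $L$ so large that this applies. On an enlarged probability space we obtain good points
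$$\dots<x_{-1}<x_0\le0<x_1<x_2<\dots$$
whose gaps $k_j=(x_j-x_{j-1})/L$ are independent and satisfy $\bP(k_j>n)\le(n+1)\delta^n$. The constants in the remaining steps do not depend on $\delta$ or $L$.

\textbf{Step 4.} Start $X$ at $0$ and stop it at the time $T_N$ of its first entrance into $[x_N,\infty)$, where $N\ge1$. For $j\le N$ put
$$m_j=\EE^0\int_0^{T_N}1_{[x_{j-1},x_j)}(X_t)\,d\Theta_t .$$
Let $U_j$ be the expected number of passages from $(-\infty,x_j-L]$ to $[x_j,\infty)$ completed by time $T_N$. Let $D_j$ be the expected number of passages in the opposite direction. Then
\begin{equation}\label{UD}
U_j\le D_j+1_{\{j\ge1\}},\qquad D_N=0 .
\end{equation}

Let $j<N$. From a point $y\in[x_{j-1},x_j)$, the process jumps into $[x_{j+1},\infty)$ at a rate of at least $C^{-1}(k_j+k_{j+1})^{-2}L^{-\alpha(y)}$. Each such jump completes a passage counted by $U_{j+1}$. Hence $m_j\le C(k_j+k_{j+1})^2U_{j+1}$. If $k_j=k_{j+1}=1$, we have a better bound. Consider the successive excursions which start on entering $[x_j-L,x_j]$ and end on leaving $(x_j-2L,x_{j+1})$. Each exit to the right completes a passage counted by $U_{j+1}$, so (G2) gives $m_j\le\delta U_{j+1}$. Thus
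\begin{equation}\label{mU}
m_j\le w_jU_{j+1},\qquad w_j:=\begin{cases}\delta,&k_j=k_{j+1}=1,\\ C(k_j+k_{j+1})^2,&\text{otherwise.}\end{cases}
\end{equation}
A jump into $[x_N,\infty)$ stops the process, so in the same way $m_N\le w_N:=Ck_N^2$.

Now let $j+1<N$ and $x=x_{j+1}$. Consider the successive excursions which start on entering $[x,x+L/2]$ and end on leaving $(x-L,x+L)$. A passage counted by $D_{j+1}$ either ends with the exit to the left of such an excursion, or contains a jump from $[x+L/2,\infty)$ into $(-\infty,x)$. By (G1), the expected number of exits to the left is at most $C_1(m_{j+1}+m_{j+2})$. A jump of the second kind from $y\in[x_{i-1},x_i)$ requires $i\ge j+2$ and has size at least $(i-j)L/6$. Its rate is therefore at most $C(i-j)^{-a}L^{-\alpha(y)}$. Hence
$$D_{j+1}\le C_2\sum_{i=j+1}^N(i-j)^{-a}m_i .$$
Combining this with \eqref{UD} and \eqref{mU}, we arrive at
\begin{equation}\label{ren}
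m_j\le w_j\Big(1_{\{j\ge0\}}+C_2\sum_{i=j+1}^N(i-j)^{-a}m_i\Big),\qquad j\le N .
\end{equation}

\textbf{Step 5.} The system \eqref{ren} is triangular. Iterating it gives
$$\sum_{j\le N}m_j\le\sum_{n\ge0}\ \sum_{\substack{j_0<\dots<j_n\\0\le j_n\le N}}\ \prod_{l=0}^nw_{j_l}\prod_{l=1}^nC_2(j_l-j_{l-1})^{-a}.$$
The $w_j$ with even indices are independent, and so are those with odd indices. By the Cauchy--Schwarz inequality, $\bE\prod_lw_{j_l}\le\prod_l(\bE w_{j_l}^2)^{1/2}$. We have $\bE w_j^2\le C\delta$ for $j<N$, and $\bE w_N^2\le C$. Since $a>1$, we may choose $\delta$ so small that $C_2\sqrt{C\delta}\sum_{i\ge1}i^{-a}\le1/2$. Then
$$\bE\,\EE^0T_N\le L^2\,\bE\sum_{j\le N}m_j\le CL^2N .$$
By Fatou's lemma, $\liminf_NT_N/N<\infty$ almost surely. Since $X_{T_N}\ge NL$, we get $\limsup_tX_t/t>0$. By part (i), $V>0$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{C}}]
In the reflected environment, the process started at $0$ has the law of $-X$. If $\bP$ is invariant under reflection, the events $\{X_t\to+\infty\}$ and $\{X_t\to-\infty\}$ therefore have the same averaged probability, so neither is almost sure. Part (i) now follows from Theorem \ref{T1} (i) and (iii). Part (ii) follows from Theorem \ref{T1} (i), (ii) and Theorem \ref{T2} (ii).
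\end{proof}

\end{document}
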